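\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notations}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\blam}{\bar\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\der}{\partial}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bE}{\mathbf E}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sch}{\Sigma_{\rm ch}}

\begin{document}

\title[A classification of sonic interfaces]{A classification of sonic interfaces for the Euler--Poisson and Euler systems}
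\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Duan and Xie asked for a general criterion that decides whether a sonic interface is regular or is a weak discontinuity. We give such a criterion for steady and self-similar flows, in any dimension and with vorticity. A weak discontinuity must be a characteristic hypersurface of prescribed mean curvature, and its two one-sided accelerations must be the two roots of an explicit quadratic polynomial. Conversely, every such hypersurface of nodal type carries a weak discontinuity. It follows that no sonic interface of the steady Euler--Poisson system without relaxation is a weak discontinuity. The same is true for three-dimensional self-similar potential flow. For potential flows we also treat weak solutions that are merely continuous. We prove that, in two and three dimensions and for a smooth force, such a solution is $C^\infty$ across any characteristic sonic interface of saddle type. No smallness, no bound on the acceleration and no non-degeneracy of the Mach number is assumed.
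\end{abstract}

\keywords{sonic interface, weak discontinuity, Euler--Poisson system, self-similar flow, Keldysh degeneracy, regularity of weak solutions}
\subjclass[2020]{35B65, 35J70, 35M10, 35Q31, 76H05}
\maketitle
\tableofcontents

\section{Introduction and Main theorems}

\subsection{Introduction}
In a domain $\Omega\subset\R^n$ with $n\ge2$, consider the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\Div(\rho u)+m\rho=0,\\
&\Div(\rho u\otimes u)+\nabla p+(m+\nu)\rho u=\rho\nabla\Phi,\\
&\Div(\rho Su)+m\rho S=0
\end{aligned}\right.
\end{equation}
for the density $\rho>0$, the velocity $u$ and the pressure $p=S\rho^\gam$, where $S>0$. The numbers $\gam>1$ and $m,\nu\in\R$ are constants. The sound speed, the Mach number and the Bernoulli function are
\[
c=\sqrt{\gam p/\rho},\qquad M=\frac{|u|}{c},\qquad B=\frac{|u|^2}2+\frac{c^2}{\gam-1}.
\]
For $m=\nu=0$, \eqref{sys} is the steady Euler system with the force $\nabla\Phi$. It becomes the steady Euler--Poisson system if $\Delta\Phi=\rho-\rho_I$ for a given H\"older continuous ion density $\rho_I$. The case $m=0<\nu$ adds a momentum relaxation. For $m=n$, $\nu=1$ and constant $\Phi$, \eqref{sys} governs self-similar solutions of the unsteady Euler system, and $u$ is the pseudo-velocity.

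Two kinds of shock-free transitions through $M=1$ are known. In the self-similar shock reflections of \cite{CF,EL}, a uniform state meets a subsonic flow along a circular arc. For the regular reflection, Bae, Chen and Feldman \cite{BCF} proved that $Du$ jumps across this arc. On the other hand, Bae, Duan and Xie \cite{BDX,BDX2} constructed accelerating solutions of the steady Euler--Poisson system that are $C^1$ across their sonic interfaces. Other smooth transitions can be found in \cite{KZ,WX2,WengXin}. This contrast led the authors of \cite{BDX} to ask for a general criterion for the type of a sonic interface, and the question is raised again in \cite{BDX2}. Bae \cite{Bae} asked more specifically whether decelerating transitions are always weak discontinuities, and accelerating ones never are.

The goal of this paper is to answer both questions. We attach a quadratic polynomial to each point of a characteristic sonic interface, and show that the type is governed by the number of its roots that have the sign of the transition. If there are two, the flow can use different roots on the two sides. If there is only one, the two sides have to match, and for potential flows this is so even if the solution is only known to be continuous.

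For flows that depend on one variable, the distinction between saddles and nodes at a sonic point is classical; see \cite{KS}, and \cite{WMZZ} for the Euler--Poisson system. It is also classical that weak discontinuities lie on characteristics, and that their amplitudes obey a Riccati equation if the flow is piecewise $C^2$ \cite{Thomas}. Parts (a) and (b) of Theorem \ref{thm1} below belong to this circle of ideas, and they are the elementary part of the paper. Sonic points at which the velocity is normal to the sonic curve are called exceptional in \cite{Bers}. Wang and Xin \cite{WX1} showed that they form a line segment for planar $C^2$ nozzle flows. Chen, Feldman, Gao and Xiang \cite{CFGX} recently showed that a sonic curve of a planar self-similar potential flow is circular if all of its points are exceptional. The closest regularity result is that of \cite{BCF}. It is two-dimensional, and it uses a uniform state on one side, an ordering of the two potentials, and linear bounds on the velocity that keep the ellipticity comparable to the distance from the arc. None of these is available here.

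\subsection{Main theorems}

\begin{definition}
A \emph{flow} is a continuous distributional solution $U=(\rho,u,S)$ of \eqref{sys}. It is a \emph{potential flow} if, in addition, $S$ is constant, $u=\nabla\vphi$ and $B=\Phi-\nu\vphi$.

A \emph{sonic interface} is a connected $C^1$ hypersurface $\Sigma$ dividing $\Omega$ into two sides $\Omega^\pm$, such that $M<1$ on one side, $M>1$ on the other, and $u\cdot N>0$ on $\Sigma$ for the unit normal $N$ pointing into $\Omega^+$. It is \emph{accelerating} if $M>1$ in $\Omega^+$, and \emph{decelerating} otherwise. A point of $\Sigma$ is \emph{exceptional} if $u=cN$ there. We write $\Sch$ for the relative interior of the set of exceptional points, and call $\Sigma$ \emph{characteristic} if $\Sigma=\Sch$.

The flow is \emph{piecewise $C^1$} if $U$ is $C^1$ up to $\Sigma$ from each side. In that case $\Sigma$ is \emph{regular} at a point if the two one-sided limits of $DU$ agree there, and it is a \emph{weak discontinuity} at that point otherwise.
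\end{definition}

On a $C^2$ characteristic interface, let $A=\nabla_\Sigma N$ and $H=\operatorname{tr}A$, and set
\[
\alpha:=-\frac{m+\nu}{c},\qquad F:=\frac{\der_N\Phi-\nu c}{c^2},\qquad
\bk:=\frac1{c^2}\Big(\nabla_\Sigma\Phi-\frac{\nabla_\Sigma p}{\rho}\Big),
\]
\begin{equation}\label{K}
K:=(\gam+1)\Big(\Div_\Sigma\bk-|\bk|^2-|A|^2+\frac{D^2\Phi(N,N)+\bk\cdot\nabla\Phi}{c^2}\Big)+(\gam-1)F(\alpha-2F).
\end{equation}
The divergence is taken in the sense of distributions. These quantities depend only on $\Sigma$, on $\Phi$ and on the trace of the flow. For a potential flow, $\vphi$ is constant on a characteristic interface. We always add constants to $\vphi$ and $\Phi$ so that this constant is zero. Then
\begin{equation}\label{trace}
c^2=\frac{2(\gam-1)}{\gam+1}\Phi\quad\text{and}\quad \bk=\nabla_\Sigma\log c\qquad\text{on }\Sigma,
\end{equation}
so $\alpha$, $F$ and $K$ are determined by $\Sigma$ and $\Phi$ alone.

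\begin{definition}
The \emph{sonic polynomial} at a point of $\Sch$ is
\[
P(\lambda):=\lambda^2-\alpha\lambda-K.
\]
A real root is \emph{admissible} if it is $\ge0$ in the accelerating case, and $\le0$ in the decelerating case. The point is a \emph{saddle} if $K>0$, and a \emph{node} if $-\alpha^2/4<K<0$.
\end{definition}

\begin{theorem}[The criterion]\label{thm1}
Let $\Phi\in C^2$, and let $\Sigma$ be a sonic interface of a piecewise $C^1$ flow.
\begin{itemize}
\item[(a)] $\Sigma$ is regular at every point of $\Sigma\setminus\Sch$.
\item[(b)] $\Sch$ is of class $C^2$ and satisfies
\begin{equation}\label{mc}
H+F+\frac mc=0.
\end{equation}
On $\Sch$, $K$ is a continuous function, and the one-sided limits $\lambda^\pm$ of $\der_NM^2$ are admissible roots of $P$. The interface is a weak discontinuity exactly where $\lambda^+\ne\lambda^-$. At such a point, $-\alpha^2/4<K\le0$, the transition is accelerating if $\alpha>0$ and decelerating if $\alpha<0$, and the jump of $\der_Nu$ has the size $c\sqrt{\alpha^2+4K}/(\gam+1)$.
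\end{itemize}
Conversely, let $\Phi>0$ be smooth, let $\Sigma$ be a smooth oriented hypersurface, and define $c$ and $\bk$ by \eqref{trace}.
\begin{itemize}
\item[(c)] If \eqref{mc} holds, then near every node there is a piecewise $C^1$ potential flow for which $\Sigma$ is a characteristic sonic interface and a weak discontinuity.
\end{itemize}
\end{theorem}

The next theorem does not assume that one-sided derivatives exist. Its part (c) is the main result of the paper.

\begin{theorem}[Regularity of weak solutions]\label{thm2}
Let $\Sigma$ be a sonic interface of a flow, and let $\Phi\in C^{2,\vartheta}$ for some $\vartheta\in(0,1)$.
\begin{itemize}
\item[(a)] If the flow is Lipschitz, then it is differentiable at $\mathcal H^{n-1}$-almost every non-exceptional point of $\Sigma$.
\end{itemize}
Now suppose that the flow is potential, and that $\Sigma$ is characteristic.
\begin{itemize}
\item[(b)] $\Sigma$ is of class $C^{3,\vartheta}$, it satisfies \eqref{mc}, and $P$ has an admissible root at every point. If there is only one admissible root $\lambda$ at $y_0$, then $u$ has the same normal derivative on both sides, in the sense that
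\begin{equation}\label{mean}
\lim_{r\to0}\limsup_{h\to0}\frac1{hr^{n-1}}\int_{-h}^h\int_{\Sigma\cap B_r(y_0)}
\Big|\frac{u(y+xN(y))-u(y)}x-\mathbf L\Big|^2dy\,dx=0,
\end{equation}
where $\mathbf L$ is the value of $c\bk+c\frac{(\gam-1)F+\lambda}{\gam+1}N$ at $y_0$.
\item[(c)] If $n\le3$ and $\Phi\in C^\infty$, then the flow is $C^\infty$ in a full neighborhood of every saddle.
\end{itemize}
\end{theorem}

The third theorem shows that one side of a weak discontinuity is always rigid. This explains the role of the uniform state in \cite{BCF}.

\begin{theorem}[The rigid side]\label{thm3}
Let $\Phi$ and $\Sigma$ be as in Theorem \ref{thm1}(c), with \eqref{mc}. Suppose that $P$ has two distinct admissible roots at $y_0$, and let $\lambda$ be the one of larger modulus. There is a smooth function $\bphi$, depending only on $\Sigma$ and $\Phi$, with the following property. Let a potential flow have $\Sigma$ as a characteristic sonic interface, and let it be $C^1$ up to $\Sigma$ on one side, with $\der_NM^2=\lambda$. Then, on that side and near $y_0$, $\vphi$ is $C^\infty$ up to $\Sigma$, and $\vphi-\bphi$ vanishes to infinite order on $\Sigma$. If that side is supersonic, then $\vphi=\bphi$ there.
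\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Every piecewise $C^1$ solution of the steady Euler--Poisson system without relaxation is $C^1$ across each of its sonic interfaces, whether accelerating or decelerating. The same holds for the steady Euler system with any $\Phi\in C^2$.
\item[(ii)] If $m+\nu\ge0$ and $\Phi\in C^2$, an accelerating sonic interface is never a weak discontinuity.
\item[(iii)] For a self-similar potential flow with $n=2$, a weak discontinuity is a decelerating transition across an arc of radius $c$, and $\der_Nu$ jumps by $1/(\gam+1)$. On one side the flow agrees with a uniform state to infinite order, and it agrees exactly if that side is supersonic.
\item[(iv)] For a self-similar potential flow with $n=3$, every characteristic sonic interface lies on a sphere of radius $c$, and no sonic interface is a weak discontinuity.
\end{itemize}
\end{corollary}

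\begin{proof}
In the Euler--Poisson case, Schauder theory gives $\Phi\in C^{2,\vartheta}$. Since $\alpha=0$ in (i) and $\alpha\le0$ in (ii), both statements follow from Theorem \ref{thm1}. For a self-similar potential flow, $c$ is locally constant on $\Sch$, $\bk=0$, $F=-1/c$ and $H=(1-n)/c$. If $A^\circ$ is the trace-free part of $A$, then \eqref{K} gives
\[
P(\lambda)=\Big(\lambda+\frac2c\Big)\Big(\lambda+\frac{n-1}c\Big)+(\gam+1)|A^\circ|^2.
\]
For $n=2$ the roots are $-1/c$ and $-2/c$. The uniform state $\vphi(\xi)=\frac12(c^2-|\xi-\xi_0|^2)$ has $\der_NM^2=-2/c$ on $|\xi-\xi_0|=c$. So (iii) follows from Theorems \ref{thm1} and \ref{thm3}. For $n=3$, $P$ has a real root by Theorem \ref{thm2}(b). This forces $A^\circ=0$, and the root is then double.
\end{proof}

Thus the half of Bae's question on accelerating transitions has a positive answer. Deceleration alone does not produce a weak discontinuity, since $m+\nu\neq0$ is necessary.

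\begin{remark}
For the one-dimensional solutions of \cite{BDX}, $K=(\gam+1)(\rho-\rho_I)/c^2$, so the condition $\zeta_0>1$ of that paper is the saddle condition. On the sonic sphere $|\xi|=r$ of a flow in the field of a point mass, $K=(10-6\gam)/r^2$, so Theorem \ref{thm2}(c) applies for $\gam<5/3$. By Theorem \ref{thm1}(c), the conclusion of Theorem \ref{thm2}(c) fails at every node.
\end{remark}

\begin{remark}
The results have three limitations. Theorem \ref{thm1}(c) leaves out the borderline case $K=0$. Theorem \ref{thm2}(c) needs a smooth $\Phi$, so for the self-consistent field of a H\"older continuous density we obtain only part (b). Finally, for flows that are not piecewise $C^1$, we do not claim that one-sided derivatives exist at points with two admissible roots, or at exceptional points outside $\Sch$.
\end{remark}

We briefly describe the proof of Theorem \ref{thm2}. The mass flux has a strict maximum at the sonic state. This makes $\Sigma$ a calibrated hypersurface, and it bounds the acceleration in $L^2$ (Section \ref{sec2}). The main step is a weighted identity that forces the acceleration to converge (Section \ref{sec3}). On the supersonic side it is a relative entropy identity in the sense of \cite{Daf,DiP}. On the subsonic side that quantity has no sign, and the behavior to be proved is not the one selected by the maximum principle. There we combine it with a virial identity, in the spirit of the monotonicity formula of \cite{Weiss}. The resulting decay is just fast enough, for $n\le3$, to give smallness in every parabolic box (Section \ref{sec5}).

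\section{Preparations to prove the main theorems}\label{sec2}

\subsection{Non-exceptional points}

\begin{lemma}\label{nonexc}
Let $\Phi\in C^1$. A Lipschitz flow is differentiable at each non-exceptional point of $\Sigma$ at which its restriction to $\Sigma$ is differentiable.
\end{lemma}

\begin{proof}
Let the point be the origin, with $u(0)=c\,\mathbf e_1$, so that $0<N\cdot\mathbf e_1<1$. Almost everywhere,
\begin{equation}\label{noncons}
u\cdot\nabla u+\frac{\nabla p}{\rho}+\nu u=\nabla\Phi,\qquad u\cdot\nabla S=0,
\end{equation}
and $u\cdot\nabla p+\rho c^2(\Div u+m)=0$. Let $(\tilde p,\tilde u,\tilde S)$ be a locally uniform limit of $((p,u,S)(r\xi)-(p,u,S)(0))/r$ along a sequence $r\to0$. It is Lipschitz on $\R^n$, and on $T_0\Sigma$ it equals the differential of the trace. It satisfies
\[
\rho c\,\der_1\tilde u+\nabla\tilde p=\text{const},\qquad c\,\der_1\tilde p+\rho c^2\Div\tilde u=\text{const},\qquad\der_1\tilde S=0,
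\]
with coefficients and constants that do not depend on the sequence. Hence $\sum_{i\ge2}\der_i\tilde u_i$ is constant, and so $\sum_{i\ge2}\der_i^2\tilde p=0$. By Liouville's theorem, $\tilde p=f(\xi_1)+\sum_{i\ge2}f_i(\xi_1)\xi_i$. The $f_i$ are constant because $\der_1\tilde p$ is bounded. Since $\xi_1$ is not constant on $T_0\Sigma$, $f$ is linear. Since $\mathbf e_1$ is transversal to $T_0\Sigma$, $\tilde u$ and $\tilde S$ are then linear too.

Two such limits differ by $(N\cdot\xi)(p_0,u_0,S_0)$, where $S_0=0$, $\rho(u\cdot N)u_0=-p_0N$ and $((u\cdot N)^2-c^2)p_0=0$. So the limit is unique.
\end{proof}

\subsection{The geometry of a characteristic interface}

\begin{notation}
Near a $C^2$ hypersurface $\Sigma$ we write points as $y+xN(y)$ with $y\in\Sigma$, and we set $t:=|x|$ and $J:=\det(I+xA)$. Functions on $\Sigma$, including $N$, are extended independently of $x$. A vector is split as $w=w_NN+w'$ with $w'\perp N$. The symbols $o$ and $O$ refer to $t\to0$, locally uniformly in $y$. The letters $b$ and $C$ denote small and large positive constants. A \emph{cut-off} is a function $\theta=\theta_0^2\not\equiv0$ with $\theta_0\in C_c^1(\Sigma)$, so that $|\nabla\theta|^2\le C\theta$.
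\end{notation}

If a vector field $\bV$ and its distributional divergence are continuous, and if $\theta$ is Lipschitz with compact support in $y$, then
\begin{equation}\label{slice}
\frac d{dx}\int_\Sigma\theta\,\bV\cdot N\,J\,dy=\int_\Sigma(\theta\Div\bV+\bV\cdot\nabla\theta)J\,dy.
\end{equation}

\begin{lemma}\label{residual}
Let $\Sigma$ and $\Phi$ be $C^2$. Let $(\rho,u,S)$ be $C^1$ up to $\Sigma$ on one side, satisfy \eqref{noncons} there, and have $u=cN$ on $\Sigma$. Set $R:=\Div(\rho u)+m\rho$ and $\lambda:=\der_NM^2|_\Sigma$. Then, on $\Sigma$,
\begin{equation}\label{normalder}
\der_NS=0,\qquad\der_NB=c^2F,\qquad\der_Nu=c\bk+c\,\frac{(\gam-1)F+\lambda}{\gam+1}N,
\end{equation}
and $R=\rho c(H+F+m/c)$. If \eqref{mc} holds, then for all $\theta\in C^1_c(\Sigma)$,
\begin{equation}\label{Rweak}
\lim_{x\to0}\frac1x\int_\Sigma\theta\frac{R}{\rho|u|}J\,dy=-\frac1{\gam+1}\int_\Sigma\theta P(\lambda)\,dy,
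\end{equation}
where the right-hand side is understood in the sense of distributions.
\end{lemma}

\begin{proof}
Set $q=|u|$, $\mathbf e=u/q$ and $c_*^2=2(\gam-1)B/(\gam+1)$. Then
\[
\mathbf e\cdot\nabla B=\mathbf e\cdot\nabla\Phi-\nu q\qquad\text{and}\qquad q^2=c_*^2\,\frac{(\gam+1)M^2}{2+(\gam-1)M^2}.
\]
These two relations and the tangential part of \eqref{noncons} give \eqref{normalder}. In particular $\der_N\mathbf e=\bk$ on $\Sigma$. Next,
\begin{equation}\label{flux}
\rho q=j_*M\Big(\frac{\gam+1}{2+(\gam-1)M^2}\Big)^{\frac{\gam+1}{2(\gam-1)}}\le j_*,\qquad
j_*:=c_*^{\frac{\gam+1}{\gam-1}}(\gam S)^{-\frac1{\gam-1}}.
\end{equation}
Differentiating the logarithm of this identity along $\mathbf e$, we get
\begin{equation}\label{Rid}
\frac R{\rho q}=\Div\mathbf e+\Big[\frac{\mathbf e\cdot\nabla\Phi-\nu q}{c_*^2}+\frac mq\Big]-\frac{(M^2-1)\,\mathbf e\cdot\nabla M^2}{M^2(2+(\gam-1)M^2)}.
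\end{equation}
On $\Sigma$ this equals $H+F+m/c$. The last term, with its sign, is $-\lambda^2x/(\gam+1)+o(t)$. The bracket is $C^1$, and by \eqref{normalder} its normal derivative on $\Sigma$ is
\[
\frac{D^2\Phi(N,N)+\bk\cdot\nabla\Phi}{c^2}+\frac{\alpha((\gam-1)F+\lambda)-2(\gam-1)F^2}{\gam+1}.
\]
Finally, $\mathbf e'=x\bk+o(t)$, $e_N=(1-|\mathbf e'|^2)^{1/2}$ and $\Div N=H-x|A|^2+o(t)$. Hence
\[
\Div(e_NN)=H-x(|A|^2+|\bk|^2)+o(t),\qquad
\int\theta\Div\mathbf e'\,J\,dy=-x\int\bk\cdot\nabla_\Sigma\theta\,dy+o(t).
\]
Adding these contributions gives \eqref{Rweak}.
\end{proof}

\begin{lemma}\label{calib}
Let $\Sigma$ be a characteristic sonic interface of a potential flow, and let $\Phi\in C^{2,\vartheta}$. Then $\Sigma\in C^{3,\vartheta}$, and \eqref{mc} holds. If $\Phi\in C^\infty$, then $\Sigma\in C^\infty$.
\end{lemma}

\begin{proof}
Since $B=\Phi-\nu\vphi$, the function $j_*$ in \eqref{flux} is $C^1$. We have $|\rho u|\le j_*$ everywhere. On $\Sigma$, $\rho u=j_*N$ and $\der_Nj_*=j_*F$. Write $\Sigma$ locally as a $C^1$ graph. Let $\tilde\Sigma$ be a compactly supported $C^1$ perturbation of it, with upstream side $\tilde\Omega^-$. The mass equation gives
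\[
\int_{\tilde\Sigma}j_*+m\int_{\tilde\Omega^-}\rho\ \ge\ \int_{\tilde\Sigma}\rho u\cdot\tilde N+m\int_{\tilde\Omega^-}\rho\ =\ \int_\Sigma j_*+m\int_{\Omega^-}\rho.
\]
So the first variation vanishes. After the test function is divided by $j_*$, this is the weak form of \eqref{mc}. By \eqref{trace}, $F+m/c$ is a $C^{1,\vartheta}$ function of the position and of $N$. Difference quotients, and then the $W^{2,p}$ and Schauder estimates \cite{GT}, give the stated regularity.
\end{proof}

\subsection{Approximate solutions and the mass balance}
From here to the end of Section \ref{sec5}, $\Sigma$ is $C^{3,\vartheta}$ and satisfies \eqref{mc}, and $\vphi$ is a potential flow with the characteristic sonic interface $\Sigma$. All statements are local, so we shrink $\Sigma$ when needed. The substitution
\begin{equation}\label{reverse}
(u,\vphi,m,\nu,N)\mapsto(-u,-\vphi,-m,-\nu,-N)
\end{equation}
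preserves \eqref{sys}, \eqref{mc} and $K$, and it changes the signs of $\alpha$ and of the roots. So we may and do assume that \emph{the transition is accelerating}. We write $\rho_0(y)$ and $c_0(y)$ for the traces of $\rho$ and $c$. By \eqref{trace}, $K$ is continuous.

An \emph{approximate solution} is a function
\[
\bphi=\Big(\frac{2(\gam-1)}{\gam+1}\Phi\Big)^{1/2}x+\ell x^2\qquad\text{with }\ell\in C^\infty(\R^n).
\]
Let $\bar u=\nabla\bphi$, and define $\bar\rho,\bar p,\bar c,\bar M$ by Bernoulli's law $\bar B=\Phi-\nu\bphi$. Then \eqref{noncons} holds, and $\bar u=c_0N$ on $\Sigma$. By \eqref{normalder}, the function $\blam:=\der_N\bar M^2|_\Sigma$ is the sum of $2(\gam+1)\ell/c_0$ and a term independent of $\ell$. So $\blam$ can approximate any continuous function uniformly. The residual $R:=\Div(\bar\rho\bar u)+m\bar\rho$ is the sum of a $C^1$ function and of $x$ times a continuous function, and it vanishes on $\Sigma$. Thus $R/x$ is continuous, and Lemma \ref{residual} gives
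\begin{equation}\label{R}
R=-\frac{\rho_0c_0}{\gam+1}P(\blam)\,x+o(t).
\end{equation}

Set
\[
z:=\vphi-\bphi,\qquad w:=\nabla z,\qquad\delta\rho:=\rho-\bar\rho,\qquad\delta\bj:=\rho u-\bar\rho\bar u.
\]
Then $\Div\delta\bj=-m\,\delta\rho-R$. At this stage we know only that $|w|+|z|/t=o(1)$. The density is a function of the enthalpy $\mathfrak h=\Phi-\nu\vphi-|u|^2/2$, with derivatives $\rho/c^2$ and $(2-\gam)\rho/c^4$. Also $\bar u'=c_0x\bk+o(t)$. Taylor's formula in $(z,w)$ therefore gives
\begin{align}
\delta\rho&=-\frac{\rho_0}{c_0}w_N+o(|w|)+O(|z|),\label{e1}\\
\delta\bj'&=\rho w'+\delta\rho\,\bar u'=(\rho_0+o(1))w'+O(t|w|+t|z|),\label{e2}\\
\delta j_N&=-\rho_0\Big(\blam xw_N+x\bk\cdot w'+\frac{(\gam+1)w_N^2+|w'|^2}{2c_0}+\frac{\nu z}{c_0}\Big)+o(t|w|+|w|^2+|z|),\label{e3}\\
M^2-1&=\blam x+\frac{\gam+1}{2c_0^2}(2c_0w_N+|w'|^2)+o(t+|w_N|+|w'|^2).\label{e4}
\end{align}

\begin{lemma}\label{L2}
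On each compact subset of $\Sigma$, $\|w(x,\cdot)\|_{L^2}\le Ct$ and $\|z(x,\cdot)\|_{L^2}\le Ct^2$.
\end{lemma}

\begin{proof}
For a cut-off $\theta$, let $I(t)=\sup_{|x|\le t}\int\theta|w|^2dy$. Then $\int\theta z^2dy\le t^2I(t)$. By \eqref{e3}, $-\delta j_N\ge b|w|^2-C(t^2+|z|)$. We integrate \eqref{slice} for $\delta\bj$ from $0$ to $x$, and use $|\delta\bj|+|\delta\rho|\le C(|w|+|z|)$ and $|R|\le Ct$. This gives $I(t)\le Ct^2+CtI(t)^{1/2}$.
\end{proof}

For a cut-off $\theta$, let $\langle\cdot\rangle$ be the average over $\Sigma$ with the weight $\theta\rho_0c_0$. Set
\[
a:=\frac{M^2-1}x>0,\qquad v^2:=\frac{(\gam+1)|w'|^2}{c_0^2x^2},\qquad
\Gamma(x):=\frac2{x^2}\int_0^x\xi\,\langle\alpha a+K\rangle(\xi)\,d\xi.
\]
By \eqref{e4} and Lemma \ref{L2},
\begin{equation}\label{aw}
a-\blam-\frac{(\gam+1)w_N}{c_0x}\to0\quad\text{in }L^2_{\rm loc}(\Sigma)\quad\text{as }x\to0.
\end{equation}
In particular $\Gamma$ is bounded.

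\begin{lemma}\label{mass}
$\Gamma=\langle a^2+v^2\rangle+o(1)$ and $x\Gamma'=-2\langle P(a)+v^2\rangle+o(1)$.
\end{lemma}

\begin{proof}
The field $w'/x$ is bounded in $L^2_{\rm loc}$, and $z/x\to0$ uniformly. So $w'/x\to0$ weakly. Hence $\int\delta\bj\cdot\nabla\theta\,J\,dy=o(t)$, and the term $x\bk\cdot w'$ in \eqref{e3} contributes $o(t^2)$ to $\int\theta\,\delta j_NJ\,dy$. We integrate \eqref{slice} for $\delta\bj$, insert \eqref{R}, \eqref{e1}, \eqref{e3} and \eqref{aw}, and write $z=\int_0^xw_N$. The result is
\[
\frac{x^2}2\langle a^2-\blam^2+v^2\rangle=\int_0^x\xi\,\langle\alpha(a-\blam)-P(\blam)\rangle\,d\xi+o(t^2).
\]
This is the first identity. The second follows from $x\Gamma'=2\langle\alpha a+K\rangle-2\Gamma$.
\end{proof}

By \eqref{normalder} for $\bar u$ and by \eqref{aw}, the limit \eqref{mean} is a consequence of the following property.
\begin{itemize}
\item[(M)] For each $\eps>0$ there is $r>0$ such that, for each cut-off supported in $B_r(y_0)$ and on each side,
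\[
\limsup_{h\to0}\int_h^{2h}\langle(a-\lambda(y_0))^2+v^2\rangle\frac{dt}t\le\eps.
\]
\end{itemize}
Since $\bar u'=c_0x\bk+o(t)$, this property does not depend on the choice of $\bphi$.

\begin{proposition}\label{roots}
At every $y_0\in\Sigma$, $P$ has an admissible root. If there is only one, and if $y_0$ is not a saddle, then {\rm(M)} holds.
\end{proposition}

\begin{proof}
If there is no admissible root, then $P(a)\ge b$ for all $a\ge0$ and all $y$ near $y_0$. Then $x\Gamma'\le-b$ for small $t$, and $\Gamma$ is unbounded. This is a contradiction.

In the second case, either the admissible root $\lambda$ is double, or it is zero and the other root is negative. So $P(a)\ge(a-\lambda)^2$ at $y_0$ for $a\ge0$. Given $\eps\in(0,1)$, we thus have $P(a)\ge\frac12(a-\lambda)^2-\eps$ near $y_0$. With $\Theta:=\langle(a-\lambda)^2+v^2\rangle$, Lemma \ref{mass} gives, for small $t$,
\[
x\Gamma'\le-\Theta+3\eps,\qquad|\Gamma-\lambda^2|\le\Theta+2\lambda\sqrt\Theta+\eps.
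\]
Hence $x\Gamma'\le-\eps$ whenever $|\Gamma-\lambda^2|\ge C\sqrt\eps$, where $C$ depends only on $\lambda$. Since $\Gamma$ is bounded, $|\Gamma-\lambda^2|\le C\sqrt\eps$ for all small $t$. Integrating the first inequality now gives $\int_h^{2h}\Theta\,dt/t\le C\sqrt\eps$.
\end{proof}

\section{The key estimate}\label{sec3}

At a saddle, $P$ changes sign on $[0,\infty)$, and the mass balance does not exclude oscillations of $a$. So we bring in the momentum equation.

\subsection{A weighted identity}
Fix an approximate solution with $\blam>0$. Let $\sigma=1$ on the subsonic side $\{x<0\}$ and $\sigma=-1$ on the supersonic side $\{x>0\}$. Set
\begin{gather*}
X:=\frac{(\gam+1)w_N}{c_0\blam x},\quad Y:=\frac{2(\gam+1)z}{c_0\blam x^2},\quad
V:=\frac{(\gam+1)^2|w'|^2}{c_0^2\blam^3t^3},\quad\beta:=\frac\alpha\blam,\quad\varpi:=\frac{\rho_0c_0^2\blam^3}{(\gam+1)^2},\\
\zeta:=X+\frac{X^2}2,\qquad\eta:=\frac{X^2}2+\frac{X^3}3,\qquad\cQ:=V+X^2+Y^2+|X|^3+|Y|^3.
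\end{gather*}
Then $x\der_xY=2(X-Y)$ and $t(|X|+|Y|)=o(1)$. By Lemma \ref{L2}, $X$ and $Y$ are bounded in $L^2_{\rm loc}(\Sigma)$, uniformly in $x$.

Let $\mu\in\R$. Let $G(y,Y)$ be continuous and $C^1$ in $Y$, with $G(y,0)=0$ and $|G_Y|\le C(|Y|+Y^2)$. For $s\in\R$, define
\begin{equation}\label{eD}
\begin{aligned}
e&:=\eta-\frac\sigma2V-\frac\mu2Y\zeta+G,\\
D_s&:=3\eta+\Big(\frac12-\beta\Big)X^2+\Big(\mu-\frac32\Big)\sigma V+\mu\Big(X\zeta-2Y\zeta+\frac\beta2XY\Big)-2G_Y(X-Y)+se.
\end{aligned}
\end{equation}

\begin{lemma}\label{identity}
In $\{x\ne0\}$ there is a continuous vector field $\bE$, with continuous divergence, such that
\begin{gather*}
\bE\cdot N=\varpi e+o(\cQ),\qquad t|\bE'|\le Ct^{1/2}(|X|+|Y|)\cQ^{1/2},\\
x\Div\bE=-\varpi D_0+o(\cQ)+O\big(t^{-1}|R|(|X|+|Y|)\big).
\end{gather*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\Pi:=p-\bar p+\bar\rho(\bar u\cdot w+\nu z)$ and $T_{ik}:=w_i\,\delta j_k+\Pi\delta_{ik}$. We have $\bar u\in C^1$, $\nabla\bar{\mathfrak h}=\nabla\Phi-\nu\bar u-(D\bar u)\bar u$ and $\nabla\bar p=\bar\rho\nabla\bar{\mathfrak h}$. So the first two equations of \eqref{sys} give
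\[
\der_k\big(\rho u_kw_i+(p-\bar p)\delta_{ik}\big)=\delta\rho\,\der_i\bar{\mathfrak h}-\rho\big((m+\nu)w+(D\bar u)w\big)_i.
\]
Since $w$ is a gradient, approximating $z$ in $C^1$ by smooth functions gives
\[
\der_k\big(\bar\rho\bar u_kw_i-\bar\rho(\bar u\cdot w+\nu z)\delta_{ik}\big)=Rw_i-(\bar u\cdot w+\nu z)\der_i\bar\rho-\bar\rho\big((m+\nu)w+(D\bar u)w\big)_i.
\]
We subtract the two identities. With $\rho^{(2)}:=\delta\rho+\bar\rho\bar c^{-2}(\bar u\cdot w+\nu z)$, we obtain
\begin{equation}\label{divT}
\der_kT_{ik}=\rho^{(2)}\der_i\bar{\mathfrak h}-\delta\rho\big((m+\nu)w+(D\bar u)w\big)_i-Rw_i.
\end{equation}

\textbf{Step 2.} Set $\bV:=w_N\delta\bj+\Pi N$ and $\bW:=z\,\delta\bj+\nu\rho_0c_0^{-1}z^2N$. The error terms below are controlled by $|w|^2+z^2/t^2\le Ct^2\cQ$ and by
\[
\Big(|w_N|+\frac{|z|}t\Big)\Big(t|w'|+|w'|^2+o(t|w|+|w|^2+|z|)\Big)=o(t^3\cQ).
\]
Let the subscript $\tau$ refer to the state $\bphi+\tau z$. Then $\Pi=-\int_0^1(\delta\bj_\tau\cdot w+\nu z\,\delta\rho_\tau)\,d\tau$, and \eqref{e1}--\eqref{e3} give
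\[
\Pi=\rho_0\Big(\frac{\blam xw_N^2}2+\frac{(\gam+1)w_N^3}{6c_0}+\frac{\nu zw_N}{c_0}-\frac{|w'|^2}2\Big)+o(t^3\cQ).
\]
Since $\rho_0|w'|^2=-\sigma\varpi x^3V$, it follows that
\[
\bV\cdot N=-\varpi x^3\Big(\eta-\frac\sigma2V\Big)+o(t^3\cQ),\qquad\bW\cdot N=-\frac12\varpi x^4Y\zeta+o(t^4\cQ).
\]

Next, $\Div\bV=N_i\der_kT_{ik}+T_{ik}\der_kN_i$. The last term is $O(t^3\cQ)$, because $DN$ is symmetric and annihilates $N$. Let $q_1=((\gam-1)F+\blam)/(\gam+1)$. By \eqref{normalder}, $N\cdot\der_N\bar u=c_0q_1$ and $\der_N\bar{\mathfrak h}=c_0^2(F-q_1)$ on $\Sigma$. Moreover $\rho^{(2)}=-(\gam-1)\rho_0w_N^2/(2c_0^2)+o(t^2\cQ)$. Since $-\frac{\gam-1}2(F-q_1)+q_1-\alpha=\frac12\blam-\alpha$, \eqref{divT} gives
\[
\Div\bV=\varpi x^2\Big(\frac12-\beta\Big)X^2-Rw_N+o(t^2\cQ).
\]
Also, $\Div\bW=w\cdot\delta\bj-z(m\,\delta\rho+R)+2\nu\rho_0c_0^{-1}zw_N+O(z^2)$. The terms with $zw_N$ add up to $-\alpha\rho_0zw_N$. Therefore
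\[
\Div\bW=-\varpi x^3\Big(X\zeta+\sigma V+\frac\beta2XY\Big)-Rz+o(t^3\cQ).
\]

\textbf{Step 3.} Define $\bE:=-x^{-3}\bV+\mu x^{-4}\bW+\varpi GN$. The formulas for $\bE\cdot N$ and $\Div\bE$ follow from Step 2 and $x\der_xY=2(X-Y)$. The bound on $\bE'=-x^{-3}(w_N-\mu z/x)\delta\bj'$ follows from \eqref{e2}.
\end{proof}

\subsection{Coercivity}
The sign of $M-1$ enters through \eqref{e4}. On the subsonic side it gives
\begin{equation}\label{subs}
X\ge-1-o(1),\qquad Y\ge-1-o(1),\qquad|w'|^2\le Ct(1+|X|),
\end{equation}
where we used $Y(x)=2\int_0^1\tau X(\tau x)\,d\tau$. On the supersonic side, fix $\eps>0$. Wherever $X<-1-\eps$, \eqref{e4} gives $|X|\le C_\eps t^2V$, and so
\begin{equation}\label{sups}
X^2+|X|^3\le C_\eps(tX)^2V=o(V).
\end{equation}

\begin{lemma}\label{coercive}
Let $s\ge0$. In each of the following cases, $\mu$ and $G$ can be chosen so that $D_s\ge b\cQ$ for small $t$:
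\begin{itemize}
\item[(i)] the side is supersonic and $\sup\beta<1$;
\item[(ii)] the side is subsonic, $\sup\beta<1$ and $s\le1$;
\item[(iii)] the side is subsonic, $\sup\beta<1$ and $Y=o(1)$;
\item[(iv)] the side is arbitrary, $\sup\beta<2$ and $|X|+|Y|=o(1)$.
\end{itemize}
The constants depend only on the range of $\beta$, and they are locally uniform in $s$. In the cases {\rm(i), (ii)} and {\rm(iv)}, the choice made for $s=0$ also satisfies
\begin{equation}\label{start}
\begin{aligned}
D_{-2}&\ge b\cQ-C(X^2+Y^2),\quad e\ge b\cQ&&\text{on the supersonic side},\\
D_{-1}&\ge b\cQ-C(X^2+Y^2)&&\text{on the subsonic side}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $\kappa=3+s$.

\textbf{Step 1.} On the supersonic side, take $\mu=0$ and $G=g(Y^2+|Y|^3)$ with a small $g>0$. For $s\ge-2$, Young's inequality gives
\[
D_s\ge\frac\kappa2V+X^2\Big(\frac\kappa6+\frac12-\beta+\frac\kappa3(1+X)\Big)+g(Y^2+|Y|^3)-Cg(X^2+|X|^3).
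\]
In the case (i), $\frac\kappa6+\frac12-\beta\ge1-\beta>0$. So the bracket is at least $b(1+|X|)$ for $X\ge-1-\eps$, if $\eps$ is small. Elsewhere we use \eqref{sups}. In the case (iv), the bracket is at least $2-\beta-o(1)$. The first line of \eqref{start} follows in the same way.

\textbf{Step 2.} On the subsonic side, take $G=g_2Y^2+g_3Y^3$, and first take $\mu=\kappa/2$. The coefficient of $V$ in $D_s$ is $\mu-\kappa/2$, so $V$ drops out, and
\begin{equation}\label{Ds}
\begin{aligned}
D_s={}&\Big(\kappa+\frac12-\beta\Big)X^2-\Big(\frac{\kappa(\kappa+1-\beta)}4+4g_2\Big)XY+(\kappa+1)g_2Y^2\\
&+\frac{7\kappa}{12}X^3-\frac{\kappa(\kappa+1)}8X^2Y-6g_3XY^2+(\kappa+3)g_3Y^3.
\end{aligned}
\end{equation}
It suffices to prove $D_s\ge b(\cQ-V)$. A small increase of $\mu$ then gives $D_s\ge b\cQ$.

In the cases (iii) and (iv), take $g_2=\kappa(\kappa+1-\beta)/16$ and $g_3=0$. The quadratic part of \eqref{Ds} is positive definite because $\kappa+1>2\beta$. This settles (iv), and also (iii) where $|X|\le\eps$. Where $|X|>\eps$ in the case (iii), we have $D_s=X^2(\kappa+\frac12-\beta+\frac{7\kappa}{12}X+o(1))$, and \eqref{subs} gives the claim.

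\textbf{Step 3.} In the case (ii), take
\[
g_2=\frac{3(1+s)}8+\frac{(1-\beta)\kappa}{16},\qquad g_3=\frac{3+5s}{24}.
\]
Then \eqref{Ds} becomes
\begin{equation}\label{Bern}
D_s=\frac{(1-s)^2F_0+s(1-s)F_1+s^2F_2}{24}+(1-\beta)\Big[\Big(X-\frac\kappa4Y\Big)^2+\frac\kappa{16}Y^2\Big]
\end{equation}
for
\begin{align*}
F_0&=60X^2-90XY+36Y^2+42X^3-36X^2Y-18XY^2+18Y^3,\\
F_1&=144X^2-252XY+117Y^2+98X^3-93X^2Y-66XY^2+69Y^3,\\
F_2&=84X^2-168XY+90Y^2+56X^3-60X^2Y-48XY^2+56Y^3.
\end{align*}
We claim that $F_i\ge0$ on $\{X,Y\ge-1\}$. The quadratic part of each $F_i$ is positive definite. So along a ray from the origin, $F_i(rX,rY)/r^2$ is an affine function of $r$ that is positive at $r=0$. A ray either lies in the closed first quadrant, or leaves $\{X,Y\ge-1\}$ through $X=-1$ or $Y=-1$. It is therefore enough to check the following polynomials for $r\ge0$, where $F_i^{(3)}$ is the cubic part of $F_i$:
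\[
\begin{array}{c|c|c|c}
i&F_i(-1,r-1)&F_i(r-1,-1)&F_i^{(3)}(r,1)\\ \hline
0&18r^3&6r(7r^2-5r+1)&42r^3-36r^2-18r+18\\
1&69r^3-24r^2+1&98r^3-57r^2+6r+1&98r^3-93r^2-66r+69\\
2&56r^3-30r^2+2&56r^3-24r^2+2&56r^3-60r^2-48r+56
\end{array}
\]
The first two entries are nonnegative. The other seven, read row by row, have the minima $1.96$, $0.57$, $0.29$, $5.68$, $0.72$, $1.35$ and $4$ on $[0,\infty)$, to two decimals. This proves the claim.

By \eqref{Bern}, $D_s\ge b(X^2+Y^2)$ on $\{X,Y\ge-1\}$. By the last column, the cubic part of $D_s$ is at least $b(|X|^3+|Y|^3)-C(X^2+Y^2)$ on $\{X,Y\ge-2\}$. By compactness, $D_s\ge b(\cQ-V)$ on $\{X,Y\ge-1-\eps\}$ for some $\eps>0$, and \eqref{subs} applies.

Finally, for the choice made at $s=0$, the cubic part of $24D_{-1}$ at $(r,1)$ is $34r^3-27r^2-18r+15$, before $\mu$ is increased. This exceeds $1/2$ for $r\ge0$. The coefficient of $V$ in $D_{-1}$ is $\mu-1>0$. This proves the second line of \eqref{start} in the case (ii). In the case (iv) that line follows from $D_{-1}=D_0-e$.
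\end{proof}

\subsection{A priori estimates}
Fix a side and a cut-off $\theta$. In one of the cases of Lemma \ref{coercive}, let $\bE$ correspond to the choice of $(\mu,G)$ made for $s$, and set
\[
E(t):=\int\theta\,\bE\cdot N\,J\,dy,\qquad\mathfrak q(t):=\int\theta\cQ\,dy.
\]
By \eqref{slice}, Lemmas \ref{identity} and \ref{coercive} and Young's inequality, we have $|E|\le C\mathfrak q$ and $tE'-sE\le f-2b\,\mathfrak q$ for small $t$, where
\[
f(t):=C\int\theta\frac{R^2}{t^2}\,dy+C_\theta\,t\int_{\operatorname{spt}\theta}(X^2+Y^2)\,dy.
\]
Hence there is $\delta\in(0,\frac12]$, locally uniform in $s$, such that
\begin{equation}\label{ode}
(t^{-s'}E)'\le t^{-s'-1}(f-b\,\mathfrak q)\qquad\text{for }|s'-s|\le\delta\text{ and small }t.
\end{equation}
The constants $b$, $C$ and $\delta$ do not depend on $\theta$. They depend on $\bphi$ only through the ranges of $\blam$ and $\beta$.

\begin{lemma}\label{bounded}
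For $s=0$, $E$ is bounded above near $t=0$ in the cases {\rm(i), (ii)} and {\rm(iv)}.
\end{lemma}

\begin{proof}
We repeat the argument above with \eqref{start}, and use $R=O(t)$ and the $L^2$ bounds on $X$ and $Y$. On the supersonic side we get $(t^2E)'\le Ct$. Lemma \ref{L2} gives $\mathfrak q\le C/t$, so $t^2E\to0$. On the subsonic side we get $(tE)'\le C$. There $V$ enters $e$ with a negative sign, so
\[
tE\le Ct\int\theta(X^2+Y^2+|X|^3+|Y|^3)\,dy=o(1).
\]
In both cases we integrate from $t=0$.
\end{proof}

\begin{proposition}\label{saddlemean}
Property {\rm(M)} holds at every saddle.
\end{proposition}

\begin{proof}
Let $\lambda(y)$ be the positive root. The other root is negative, so $\alpha/\lambda<1$. Given a small $\eps>0$, choose $\bphi$ with $|\blam-\lambda|\le\eps$. Then $\sup\beta<1$. By \eqref{R}, $f\le f_0:=C\eps^2\int\theta\,dy$ for small $t$. We use \eqref{ode} with $s=0$ three times. With $s'=-\delta$, Lemma \ref{bounded} gives $E\le f_0/\delta$. With $s'=\delta$, integration from $t$ to a fixed $t_0$ gives $E\ge-f_0/\delta-o(1)$. With $s'=0$ we then get $\limsup_{h\to0}\int_h^{2h}\mathfrak q\,dt/t\le Cf_0$. Now (M) follows from \eqref{aw} and the continuity of $\lambda$.
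\end{proof}

\begin{proposition}\label{decay}
Suppose that $R=O(t^k)$ for all $k$. On the given side, consider the property
\begin{equation}\label{Ps}
\int_0^{t_0}\!\!\int_{\Sigma'}t^{-s-1}\cQ\,dy\,dt<\infty\quad\text{for each compact $\Sigma'\subset\Sigma$ and small $t_0$}.
\end{equation}
It holds for some $s>1$ in the case {\rm(ii)}, and for all $s$ in the cases {\rm(i), (iii)} and {\rm(iv)}.
\end{proposition}

\begin{proof}
Suppose that \eqref{ode} holds for some $s\ge0$, and that for every cut-off,
\begin{equation}\label{hyp}
\liminf_{t\to0}t^{\delta-s}E\le0\qquad\text{and}\qquad\int_0^{t_0}t^{-s-\delta-1}f\,dt<\infty.
\end{equation}
Then \eqref{ode} with $s'=s-\delta$ gives $E\le Ct^{s+\delta}$. After that, \eqref{ode} with $s'=s+\delta$ gives \eqref{Ps} for $s+\delta$.

For $s=0$, \eqref{hyp} follows from Lemma \ref{bounded} and $f=O(t)$. For $s>0$ it follows from \eqref{Ps} for $s-\delta$, because $|E|\le C\mathfrak q$ and $2\delta\le1$. So we can increase $s$ in locally uniform steps as long as Lemma \ref{coercive} applies. In the case (iii) we start from the conclusion of the case (ii).
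\end{proof}

\section{The existence of one-sided solutions}\label{sec4}

In this section and the next, $\Phi$ and $\Sigma$ are smooth. Then every smooth $\bphi$ with $\bphi=0$ and $\nabla\bphi=c_0N$ on $\Sigma$ is an approximate solution, and $\blam$ can be any smooth function. Set
\[
\cN[\vphi]:=c^2\Delta\vphi-D^2\vphi(\nabla\vphi,\nabla\vphi)+\nabla\vphi\cdot(\nabla\Phi-\nu\nabla\vphi)+mc^2=\frac{c^2}\rho\big(\Div(\rho\nabla\vphi)+m\rho\big),
\]
where $c^2=(\gam-1)(\Phi-\nu\vphi-|\nabla\vphi|^2/2)$. We use smooth local coordinates $y$ on $\Sigma$, with the metric $g_{ij}$, and the parabolic scaling of \cite{CF,BCF}:
\begin{equation}\label{scale}
x=r^2\hat x,\qquad y=y_1+r\hat y,\qquad z=r^4\hat z.
\end{equation}
Let $\mathcal B_\varrho$ be the ball of radius $\varrho\le\frac12$ centered at $(\hat x,\hat y)=(-1,0)$.

\begin{lemma}\label{scaling}
The expression $r^{-2}(\cN[\bphi+z]-\cN[\bphi])$ is a quasilinear operator $\hat\cN[\hat z]$ whose coefficients are smooth in $(r,y_1,\hat x,\hat y,\hat z,D\hat z)$, up to $r=0$. At $r=0$,
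\[
\hat\cN[\hat z]=c_0^2\Big(-\Big(\blam\hat x+\frac{\gam+1}{c_0}\hat z_{\hat x}\Big)\hat z_{\hat x\hat x}-(\blam-\alpha)\hat z_{\hat x}+g^{ij}\hat z_{\hat y_i\hat y_j}\Big),
\]
with $c_0,\blam,\alpha,g^{ij}$ evaluated at $y_1$.
\end{lemma}

\begin{proof}
The difference is a polynomial in $(z,Dz,D^2z)$ with smooth coefficients, and it is affine in $D^2z$. Under \eqref{scale}, $z_{xx},z_{xy},z_{yy},z_x,z_y,z$ carry the factors $1,r,r^2,r^2,r^3,r^4$. The coefficients of $z_{xx}$ and $z_{xy}$ vanish when $x=z=Dz=0$. So the difference is divisible by $r^2$. The coefficient of $z_{xx}$ is $c^2-u_N^2=-c_0^2\blam x-(\gam+1)c_0z_x+O(r^3)$. The remaining coefficient of $z_x$ on $\Sigma$ is
\[
-(\gam+1)c_0\bphi_{xx}-(\gam-1)c_0(c_0H+m)+c_0^2H+\der_N\Phi-2\nu c_0.
\]
By \eqref{mc} and \eqref{normalder}, this equals $-c_0^2(\blam-\alpha)$.
\end{proof}

\begin{lemma}\label{fast}
Suppose that $P$ has two distinct real roots at $y_0$, and that the larger root $\lambda$ is positive. Then near $y_0$ there is a smooth approximate solution with $\blam=\lambda$ whose residual vanishes for $x\ge0$. In particular, the residual vanishes to infinite order on $\Sigma$.
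\end{lemma}

\begin{proof}
We use the Fuchsian method, as in \cite{Ren}.

\textbf{Step 1.} The root $\lambda$ is smooth and $\alpha<2\lambda$. Choose $\bphi$ with $\blam=\lambda$, so that $\cN[\bphi]=O(t^2)$ by \eqref{R}. By Lemma \ref{scaling}, adding $\ell_k(y)x^k$ with $k\ge3$ changes $\cN[\bphi]$ by $-c_0^2k(k\lambda-\alpha)\ell_kx^{k-1}+O(t^k)$. Since $k\lambda-\alpha>0$, Borel's lemma gives a smooth $\bphi$ such that $\cN[\bphi]$ vanishes to infinite order on $\Sigma$.

\textbf{Step 2.} For $x=\tau^2>0$, set $\mathbf z=(z,z_\tau,D_yz)$ and $Z=\tau^{-3}\mathbf z$. The coefficient of $z_{xx}=(z_{\tau\tau}-z_\tau/\tau)/(4\tau^2)$ in $\cN[\bphi+z]$ is $-c_0^2\lambda\tau^2(1+O(\tau^2+|Z|))$. So $\cN[\bphi+z]=0$ takes the form
\[
z_{\tau\tau}=a^{ij}z_{ij}+2a^iz_{i\tau}+\tau^{-1}\mathbf d\cdot\mathbf z+f(\tau,y).
\]
Here $a^{ij},a^i,\mathbf d$ are smooth in $(\tau,y,Z)$ near $(0,y_0,0)$, the matrix $(a^{ij})$ is positive definite, and $f$ vanishes to infinite order at $\tau=0$. We extend the coefficients to $y\in\R^{n-1}$, constant outside a compact set, and we cut off $f$.

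Solve this hyperbolic equation with zero data at $\tau=\eps$. Fix an integer $k_0>(n+1)/2$. As long as $\|\mathbf z\|_{H^{k_0}}\le\tau^5$, the function $Z$ and its first derivatives are $O(\tau)$. The standard energy and Moser inequalities \cite[Chapter 2]{Majda} then give, for energies $\mathcal E_k\simeq\|\mathbf z\|_{H^k}$ with $k\ge k_0$,
\[
\mathcal E_k'\le\frac{C_k}\tau\mathcal E_k+C_k\|f\|_{H^k},\qquad\text{and so}\qquad
\mathcal E_k(\tau)\le C_k\int_0^\tau\Big(\frac\tau{\tau'}\Big)^{C_k}\|f(\tau')\|_{H^k}\,d\tau'.
\]
The right-hand side is independent of $\eps$ and vanishes to infinite order at $\tau=0$. So the solutions exist and obey these bounds up to some $\tau_0$ independent of $\eps$ and $k$. As $\eps\to0$, a subsequence converges to a smooth solution $z$ that vanishes to infinite order on $\Sigma$. We extend $z$ by zero to $x<0$ and add it to $\bphi$.
\end{proof}

\begin{lemma}\label{slow}
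Suppose that $P$ has two distinct positive roots at $y_0$, and let $\lambda$ be the smaller one. Then near $y_0$ there is a solution $\vphi\in C^2(\{x\le0\})$ of $\cN[\vphi]=0$ with $\vphi=0$, $\nabla\vphi=c_0N$ and $\der_NM^2=\lambda$ on $\Sigma$.
\end{lemma}

\begin{proof}
Choose $\bphi$ with $\blam=\lambda$, so that $\cN[\bphi]=O(t^2)$. Choose coordinates with $y_0=0$ and $g_{ij}(0)=\delta_{ij}$. On $\{t=-x>0\}\times\R^{n-1}$, let
\[
\mathcal L:=\lambda t\der_t^2+(\lambda-\alpha)\der_t+\Delta_y,
\]
with $\lambda$ and $\alpha$ frozen at $y_0$. Since $\alpha>2\lambda$, we can fix $k$ with $2<k<\min\{3,\alpha/\lambda\}$. Then $\mathcal Lt^k=k(k\lambda-\alpha)t^{k-1}<0$. Define
\[
\|z\|_{k,j}:=\sup_{r>0,\ y_1}r^{-2k}\|z(r^2\hat x,y_1+r\hat y)\|_{C^{j,1/2}(\mathcal B_{1/2})}.
\]
Solve Dirichlet problems for $\mathcal L$ on an exhaustion of the half-space. The barrier $t^k$ and the interior Schauder estimate give, in the limit, a linear right inverse with $\|\mathcal L^{-1}f\|_{k,2}\le C\|f\|_{k-1,0}$.

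Let $\chi_\eps=\chi(t/\eps^2,y/\eps)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Consider the map
\[
z\mapsto-\mathcal L^{-1}\Big(\chi_\eps\big(c_0(y_0)^{-2}\cN[\bphi+z]-\mathcal Lz\big)\Big)
\]
on the unit ball of $\|\cdot\|_{k,2}$. Only the boxes with $r+|y_1|\le C\eps$ matter, and $\hat z=O(r^{2k-4})$ on them. By Lemma \ref{scaling}, the Lipschitz constant of the map is $O(\eps+\eps^{2k-4})$. The image of $0$ has norm $O(\eps^{6-2k})$. For small $\eps$ there is a fixed point, and $\cN[\bphi+z]=0$ where $\chi_\eps=1$. Finally, $z$, $Dz$ and $D^2z$ are $O(t^{k-2})$.
\end{proof}

\section{Higher order derivative estimates}\label{sec5}

Let $\bphi$ be given by Lemma \ref{fast}, so that $\sup\beta<2$. We consider a fixed side under one of two assumptions:
\begin{itemize}
\item[(S)] $y_0$ is a saddle and $n\le3$;
\item[(F)] the flow is $C^1$ up to $\Sigma$ on this side, with $\der_NM^2=\blam$.
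\end{itemize}
Under (S), $\sup\beta<1$. Under (F), \eqref{normalder} gives $Dw=0$ on $\Sigma$, so $|X|+|Y|=o(1)$.

\begin{proposition}\label{superunique}
Under {\rm(S)} or {\rm(F)} on the supersonic side, $z=0$ near $y_0$ on that side.
\end{proposition}

\begin{proof}
Here $R=0$. Take $s=0$ in Lemma \ref{coercive}(i) or (iv). For small $x$ we have $\bE\cdot N\ge b\cQ$, $x\Div\bE\le-b\cQ$ and $x|\bE'|\le C\sqrt x\,\cQ$. Let $\theta=(r-|y-y_0|-C_1\sqrt x)_+$. If $C_1$ is large, then $\bE\cdot\nabla\theta\le0$. By \eqref{slice}, the function $E=\int\theta\,\bE\cdot N\,J\,dy\ge0$ satisfies $xE'\le-\delta E$. So $x^\delta E$ is nonincreasing. It tends to zero as $x\to0$ by Lemma \ref{bounded}, since $\theta$ is dominated by a fixed cut-off. Hence $E=0$.
\end{proof}

We shall use the following theorem of Savin \cite{Savin}. Let $\mathcal F(D^2\psi,D\psi,\psi,\xi)$ be nondecreasing in $D^2\psi$. Suppose that it vanishes on $\{(0,0,0,\xi)\}$, and that it is $C^2$ and uniformly elliptic in a fixed neighborhood of this set. Then every solution of $\mathcal F=0$ in $B_1$ with $|\psi|\le\eps_0$ satisfies $\|\psi\|_{C^{2,1/2}(B_{1/2})}\le C$. The constants $\eps_0$ and $C$ depend only on $n$, the neighborhood, the ellipticity constants and the $C^2$ bound.

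\begin{proposition}\label{subflat}
Under {\rm(S)} or {\rm(F)} on the subsonic side, all derivatives of $z$ vanish to infinite order on $\Sigma$ near $y_0$.
\end{proposition}

\begin{proof}
In $\{x<0\}$ the equation is strictly elliptic and $\vphi\in C^1$, so $\vphi$ is smooth there \cite{GT}. What we need are bounds that are uniform as $t\to0$. We use \eqref{scale}, with $y_1$ near $y_0$. If \eqref{Ps} holds, then
\begin{equation}\label{box}
\int_{\mathcal B_{1/2}}\cQ\,d\hat x\,d\hat y\le Cr^{2s-(n-1)}.
\end{equation}
By Proposition \ref{decay}, the right-hand side tends to zero with $r$ for some admissible $s$. Under (S), this is where we need $s>1$ and $n\le3$.

\textbf{Step 1.} We claim that
\begin{equation}\label{moser}
\sup_{\mathcal B_{1/4}}|\hat z|\le C\big(\|\hat z\|_{L^3(\mathcal B_{1/2})}+r^{-2}\sup_{\mathcal B_{1/2}}|R|\big).
\end{equation}
The equation $\Div\delta\bj+m\,\delta\rho=-R$ is a linear equation for $z$ in divergence form. Its lower order coefficients are bounded, and its principal matrix is
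\[
\mathbf a=\int_0^1\rho_\tau\Big(I-\frac{u_\tau\otimes u_\tau}{c_\tau^2}\Big)d\tau,
\]
where $\tau$ refers to $\bphi+\tau z$. We have $c^2-|u|^2=(\gam-1)(\Phi-\nu\vphi)-\frac{\gam+1}2|u|^2$, and both end states are subsonic. Therefore
\[
b\tau(1-\tau)(t+|w|^2)\le c_\tau^2-|u_\tau|^2\le c_\tau^2-(u_\tau\cdot N)^2\le C(t+|w_N|+|w'|^2).
\]
The angle between $u_\tau$ and $N$ is $O(t+|w|)$. With \eqref{subs}, these facts give
\[
b(t\xi_N^2+|\xi'|^2)\le\mathbf a\xi\cdot\xi\le C(1+|X|)(t\xi_N^2+|\xi'|^2).
\]
So in $\mathcal B_{1/2}$, $\hat z$ solves an equation whose symmetric principal matrix lies between $bI$ and $C(1+|X|)I$. Its lower order coefficients are bounded, and its right-hand side is $O(r^{-2}|R|)$.

Under (F) the equation is uniformly elliptic, and \eqref{moser} is \cite[Theorem 8.17]{GT}. Under (S) we use Moser's iteration as in \cite{Tru}. Let $\psi=|\hat z|+r^{-2}\sup|R|$, let $k\ge1$, and let $\chi\in C^1_c(\mathcal B_{1/2})$. The usual energy inequality, the Sobolev inequality for $n\le3$, and the bound $\|X\|_{L^3}\le C$ from \eqref{box} give
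\[
\|\chi\psi^k\|_{L^6}^2\le Ck^2\int(1+|X|)(\chi^2+|\nabla\chi|^2)\psi^{2k}\le Ck^2\|\chi\|_{C^1}^2\|\psi^k\|_{L^3(\operatorname{spt}\chi)}^2.
\]
Iteration with $k=1,2,4,\dots$ proves \eqref{moser}.

\textbf{Step 2.} On $\mathcal B_{1/2}$, $|\hat z|$ is comparable to $|Y|$. So \eqref{box} and \eqref{moser} show that $Y=o(1)$. We are therefore in the case (iii) or (iv) of Proposition \ref{decay}, and \eqref{box} holds for all $s$. Using \eqref{moser} again, we get $\sup_{\mathcal B_{1/4}}|\hat z|=O(r^k)$ for all $k$.

\textbf{Step 3.} We have $\hat\cN[\hat z]=-r^{-2}\cN[\bphi]$, and the right-hand side is $O(r^k)$ in every $C^j$ norm, for all $k$. By Lemma \ref{scaling}, the linearization of $\hat\cN$ at zero is uniformly elliptic in $\mathcal B_{1/4}$, and its zero order coefficient tends to zero with $r$. The inverse function theorem for the Dirichlet problem gives a second solution $\hat z_0$ of the same equation, which is $O(r^k)$ in every $C^j$ norm.

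The function $\psi=\hat z-\hat z_0$ solves $\hat\cN[\hat z_0+\psi]-\hat\cN[\hat z_0]=0$. Multiply this equation by a nonnegative smooth function of $(\psi,D\psi)$ that equals $1$ near the origin and has small support. The new operator satisfies the assumptions of Savin's theorem, uniformly for small $r$. By Step 2, $\hat z$ is thus bounded in $C^{2,1/2}(\mathcal B_{1/8})$. By interpolation $D\hat z$ is small, so the original equation is uniformly elliptic there. Schauder estimates and a second interpolation give $\|\hat z\|_{C^j(\mathcal B_{1/16})}=O(r^k)$ for all $j$ and $k$. Scaling back completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1.} By Lemma \ref{nonexc}, the jump of $DU$ vanishes at the non-exceptional points. It is continuous on $\Sigma$, so it vanishes on their closure $\Sigma\setminus\Sch$. This proves (a).

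\textbf{Step 2.} On $\Sch$ the normal $N=u/c$ is $C^1$, so $\Sch$ is $C^2$. Lemma \ref{residual} applies on each side with $R=0$. It gives \eqref{mc} and $K=(\lambda^\pm)^2-\alpha\lambda^\pm$. Hence $K$ is continuous and $P(\lambda^\pm)=0$. The roots $\lambda^\pm$ are admissible because of the sign of $M-1$. Tangential derivatives do not jump. By \eqref{normalder}, the normal derivatives of $(u,S,B)$ agree if and only if $\lambda^+=\lambda^-$, and the jump of $\der_Nu$ is $c(\lambda^+-\lambda^-)N/(\gam+1)$. If $\lambda^+\ne\lambda^-$, then $\lambda^++\lambda^-=\alpha$, $\lambda^+\lambda^-=-K$ and $(\lambda^+-\lambda^-)^2=\alpha^2+4K$. This proves (b).

\textbf{Step 3.} At a node the roots are distinct and have the same sign. By \eqref{reverse}, we may assume that they are positive. Lemmas \ref{fast} and \ref{slow} use only $\Sigma$, $\Phi$ and \eqref{mc}. Take the solution of Lemma \ref{fast} for $x\ge0$ and the solution of Lemma \ref{slow} for $x\le0$. The resulting $(\rho,u)$ is continuous, and it solves \eqref{sys} classically on each side. So it is a potential flow. The one-sided values of $\der_NM^2$ are positive and different. This proves (c).
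\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (a) follows from Lemma \ref{nonexc} and Rademacher's theorem on $\Sigma$. Part (b) follows from Lemma \ref{calib} and Propositions \ref{roots} and \ref{saddlemean}. For (c), $\Sigma$ is smooth by Lemma \ref{calib}. Let $\bphi$ be given by Lemma \ref{fast}. By Propositions \ref{superunique} and \ref{subflat} under (S), $\vphi-\bphi$ is zero on one side, and all of its derivatives tend to zero on $\Sigma$ from the other side. So $\vphi$ is smooth across $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
After \eqref{reverse}, $\lambda$ is positive and is the larger root. Take $\bphi$ from Lemma \ref{fast}, and apply Proposition \ref{superunique} or Proposition \ref{subflat} under (F).
\end{proof}

\appendix
\section{A further discussion on the sonic arcs}

The side that carries the root of smaller modulus need not be smooth. In \cite{BCF}, the potential of a regular reflection is shown to be $C^{2,\vartheta}$ up to the sonic arc for every $\vartheta<1$. The mass balance shows that this cannot be improved to $\vartheta=1$.

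\begin{proposition}
At a weak discontinuity of a planar self-similar potential flow, $\vphi$ is not $C^{2,1}$ up to any subarc of $\Sigma$ from the side on which $\der_NM^2=-1/c$.
\end{proposition}

\begin{proof}
By scaling, let $c_0=1$. Then $\Sigma$ is an arc of the unit circle, and $x$ is the signed distance to it, positive inside. Take $\bphi=x-\gam x^2/(2(\gam+1))$. A direct computation with $\Div N=-1/(1-x)$ gives $\blam=-1$ and
\[
R=-\rho_0\frac{\gam+4}{2(\gam+1)^2}x^2+O(t^3).
\]
Suppose that $\vphi$ is $C^{2,1}$ up to a subarc. Since $D^2z=0$ on $\Sigma$, we have $w=O(t^2)$ and $z=O(t^3)$. Taylor's formula gives
\[
\delta j_N=\rho_0(xz_x-z)+O(t^4),\qquad\delta\rho=-\rho_0z_x+O(t^3),\qquad\delta\bj'=\rho_0w'+O(t^3).
\]
Let $\theta$ be a smooth cut-off on the subarc with $\int\theta\,dy=1$, and set $Z(x)=\int\theta z\,dy$. Integration by parts gives $\int\delta\bj\cdot\nabla\theta\,J\,dy=O(t^3)$. So \eqref{slice} with $m=2$ yields
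\[
xZ'-3Z=\frac{\gam+4}{6(\gam+1)^2}x^3+O(t^4).
\]
Hence $Z/x^3$ diverges logarithmically. This contradicts $z=O(t^3)$.
\end{proof}

\end{document}
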